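\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{\normalsize{A SHORT PROOF OF THE WEI--WU ESTIMATES FOR GRADIENT STEADY RICCI SOLITONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short variational proof of the theorems of Wei and Wu on the
potential function and the volume growth of gradient steady Ricci solitons.
The proof also shows that their logarithmic estimate for the infimum of the
potential needs no extra hypothesis, as they suspected.
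\end{abstract}

\section{Introduction}

A gradient steady Ricci soliton is a Riemannian manifold $(M^n,g)$ together
with a smooth function $f$, the potential, such that
\begin{equation}\label{soliton}
\Ric+\Hess f=0 .
\end{equation}
We take $M$ to be complete and connected, with $n\ge2$. The scalar curvature
$R$ is nonnegative (Chen \cite{Chen}, see also \cite{Zhang}), and
$R+|\nabla f|^2$ is constant (Hamilton \cite{Hamilton}). If this constant is
not zero, we scale the metric so that
\begin{equation}\label{normal}
R+|\nabla f|^2=1 .
\end{equation}
Since $\Delta f=-R$ by (\ref{soliton}), it follows that
\begin{equation}\label{basic}
|\nabla f|\le1,\qquad \Delta f-|\nabla f|^2=-1 .
\end{equation}
In particular $f$ has no local minimum. Our proofs use nothing about solitons
beyond (\ref{soliton}) and (\ref{basic}).

On a shrinking soliton the potential grows quadratically and the volume growth
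is at most Euclidean \cite{CZ}. Less is known in the steady case. Munteanu and
Sesum \cite{MS} bounded the volume of a large ball of radius $r$ by
$Ce^{a\sqrt r}$. They, and independently Wu \cite{Wu}, showed that the infimum
of $f$ on its boundary is $-r+O(\sqrt r)$. Wei and Wu \cite{WeiWu} obtained a
logarithmic error and Euclidean volume growth by assuming that $f$ behaves
comparably in different directions. There are later results under other
assumptions. A logarithmic estimate holds if $f$ is proper and $R=O(1/r)$
\cite{CMZ}, and a Euclidean volume bound holds if the curvature and the Nash
entropy are bounded \cite{BCMZ}.

To state the theorems of Wei and Wu, fix $x\in M$ and add a constant to $f$ so
that $f(x)=0$. For $v\in T_xM$ put $\gamma_v(t)=\exp_x(tv)$ and
\[
\phi(t,v)=t+f(\gamma_v(t)),\qquad
I(r,v)=\int_0^r\big(\phi(r,v)-\phi(t,v)\big)\,dt=\int_0^r t\,\phi'(t,v)\,dt ,
\]
where a prime denotes the derivative in $t$. The letter $\theta$ always stands
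for a unit vector in $T_xM$. The extrema over $\theta$ below may be taken over
all directions, or only over those for which $\gamma_\theta$ is minimal on
$[0,r]$. The proofs cover both readings.

\begin{theorem}[Wei--Wu]\label{thm1}
Let $(M^n,g,f)$ be a complete gradient steady Ricci soliton normalized by
(\ref{normal}). Suppose that, for some direction $\theta_0$ and some
$C_1,C_2\ge0$,
\begin{equation}\label{hyp1}
I(r,\theta_0)\le C_1\min_\theta I(r,\theta)+C_2r\qquad\text{for all large }r .
\end{equation}
Then for each $p\in M$ there is a constant $C$ such that, for all large $r$,
\begin{equation}\label{concl1}
-r\le\inf_{\partial B(p,r)}f-f(p)\le-r+\Big(\frac n2C_1+C_2\Big)\ln r+C .
\end{equation}
\end{theorem}

\begin{theorem}[Wei--Wu]\label{thm2}
Let $(M^n,g,f)$ be a complete gradient steady Ricci soliton normalized by
(\ref{normal}). Suppose that, for some $C_1,C_2\ge0$,
\begin{equation}\label{hyp2}
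\max_\theta I(r,\theta)\le C_1\min_\theta I(r,\theta)+C_2r
\qquad\text{for all large }r .
\end{equation}
Then for each $p\in M$ there is a constant $C$ such that, for all large $r$ and
all $y\in\partial B(p,r)$,
\begin{equation}\label{concl2}
-r\le f(y)-f(p)\le-r+C\ln r,
\end{equation}
and $\Vol B(p,r)\le Cr^n$. If also $\phi(r,\theta)\ge\delta\ln r$ for all large
$r$ and all $\theta$, then $\Vol B(p,r)\le Cr^{n-\delta}$.
\end{theorem}

The difficulty in both theorems is to bound $\min_\theta I(r,\theta)$. In
\cite{WeiWu} it is shown to be at most $\frac n2(r+\sqrt r)+o(1/r)$. That proof
starts from the $O(\sqrt r)$ estimate quoted above, develops a weighted volume
comparison on annuli of width $\sqrt r$ with a model of varying dimension, and
plays it against an integrated form of (\ref{basic}). We replace all of this by
one application of the second variation formula. The resulting bound has no
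error term and holds along a single ray.

\begin{proposition}\label{key}
On every complete gradient steady Ricci soliton normalized by (\ref{normal}),
there is a direction $\theta_*$ at $x$ such that $\gamma_{\theta_*}$ is a ray
and
\[
I(r,\theta_*)\le\frac n2\,r\qquad\text{for all }r>0 .
\]
\end{proposition}

\begin{remark}
(1) Thus (\ref{hyp1}) is always satisfied, with $\theta_0=\theta_*$, $C_1=0$ and
$C_2=n/2$. Hence $\inf_{\partial B(p,r)}f=-r+O(\ln r)$ on every normalized
steady soliton, as was suspected in \cite{WeiWu}. We do not remove the
hypothesis from Theorem~\ref{thm2}.

(2) The proof of Proposition~\ref{key} is modeled on Perelman's bound
$\min\ell\le n/2$ for the reduced distance \cite[\S7]{Perelman}, which was
applied to steady solitons in \cite{BCMZ}. Up to an additive constant, the
action we minimize is Lott's $\mathcal L_0$-length \cite{Lott} written on the
soliton. Chow and Lu \cite{CL} used the second variation of a related action on
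steady solitons. Integrating $\Hess f$ by parts in the second variation is a
standard device, see \cite{CZ}.
\end{remark}

Section 2 proves Proposition~\ref{key}. Section 3 deduces the theorems by two
integrations along geodesics, and ends with the optimal coefficient of $\ln r$.

\section{The Preliminary Estimate}

For $|v|\le1$, (\ref{soliton}) and (\ref{basic}) give
\begin{equation}\label{phi}
\phi(0,v)=0,\qquad 1-|v|\le\phi'\le2,\qquad \phi''=-\Ric(\gamma_v',\gamma_v').
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
Fix $s>0$. Since $|\nabla f|\le1$, the function $f+d(x,\cdot)^2/(2s)$ attains
its minimum at some point $y$. Let $\gamma=\gamma_v:[0,s]\to M$ be a shortest
geodesic from $x$ to $y$. By the Cauchy--Schwarz inequality, $\gamma$ minimizes
\[
f(c(s))+\frac12\int_0^s|c'|^2\,dt
\]
among all piecewise smooth curves $c:[0,s]\to M$ with $c(0)=x$. The endpoint
$c(s)$ is free, so the first variation gives $\gamma'(s)=-\nabla f(y)$.
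Therefore $|v|\le1$ and, by (\ref{basic}),
\begin{equation}\label{cancel}
\phi'(s,v)=1-|\nabla f(y)|^2=-\Delta f(y).
\end{equation}

Let $0<r\le s$, let $h(t)=\min(t,r)$, and let $E_1,\dots,E_n$ be a parallel
orthonormal frame along $\gamma$. The variation
$\exp_{\gamma(t)}(\varepsilon h(t)E_i(t))$ fixes $x$ and moves $y$ along a
geodesic, so its second variation is
\[
r^2\Hess f(E_i(s),E_i(s))
+\int_0^s\big(h'^2-h^2\langle\Rm(E_i,\gamma')\gamma',E_i\rangle\big)\,dt\ \ge\ 0 .
\]
Sum over $i$, use (\ref{phi}), and integrate by parts:
\[
0\le r^2\Delta f(y)+nr+\int_0^sh^2\phi''\,dt
=r^2\big(\Delta f(y)+\phi'(s,v)\big)+nr-2I(r,v).
\]
The first term on the right vanishes by (\ref{cancel}). Hence
\begin{equation}\label{finite}
I(r,v)\le\frac n2\,r\qquad\text{for }0<r\le s .
\end{equation}

Taking $r=s$ and using $\phi'\ge1-|v|$, we get $1-|v|\le n/s$. So along some
sequence $s\to\infty$ the vectors $v$ converge to a unit vector $\theta_*$. The
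geodesic $\gamma_{\theta_*}$ is a ray, being a limit of minimal segments whose
lengths tend to infinity. Since $I(r,v)$ is continuous in $v$, (\ref{finite})
passes to the limit.
\end{proof}

\section{Proof of Main Results}

Write the volume element in polar coordinates at $x$ as
$J(r,\theta)\,dr\,d\theta$. The next lemma condenses the calculations of
\cite[\S3]{WeiWu} and the mean curvature estimate of \cite{WW}. We prove it in
full.

\begin{lemma}\label{lem}
Let $\theta$ be any direction.
\begin{enumerate}
\item[(a)] If $1\le r_1\le r$ and $I(t,\theta)\le Kt$ for $r_1\le t\le r$, then
$\phi(r,\theta)\le K\ln r+K+r_1$.
\item[(b)] Before the cut point of $\gamma_\theta$, we have
$J(r,\theta)\le r^{n-1}\exp\big(2I(r,\theta)/r-\phi(r,\theta)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $\theta$. By (\ref{phi}) we have $0\le I(t)\le t^2$, and $I'=t\phi'$
gives
\begin{equation}\label{ident}
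(I/t)'=\phi'-I/t^2 .
\end{equation}
Thus $\phi(r)=I(r)/r+\int_0^r I(t)\,t^{-2}dt\le K+r_1+K\ln r$, which is (a).

The mean curvature $m=(\ln J)'$ satisfies the Riccati inequality
$m'+\frac{m^2}{n-1}\le-\Ric(\gamma_\theta',\gamma_\theta')=\phi''$. Hence
\[
(t^2m)'\le 2tm-\frac{t^2m^2}{n-1}+t^2\phi''\le n-1+t^2\phi'' .
\]
Integrating from $0$, dividing by $t^2$ and using (\ref{ident}), we find
\[
\Big(\ln\frac{J}{t^{n-1}}\Big)'=m-\frac{n-1}t\le\phi'-\frac{2I}{t^2}
=\Big(\frac{2I}t-\phi\Big)' .
\]
Both $\ln(J/t^{n-1})$ and $2I/t-\phi$ tend to $0$ as $t\to0$, so (b) follows.
\end{proof}

In the next two proofs, $K=\frac n2C_1+C_2$ and $D=d(x,p)$, and $r_1\ge1$ is a
radius from which the hypotheses hold. By Proposition~\ref{key}, the right sides
of (\ref{hyp1}) and (\ref{hyp2}) are at most $Kr$. The lower bounds in
(\ref{concl1}) and (\ref{concl2}) follow from $|\nabla f|\le1$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
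We have $I(t,\theta_0)\le Kt$ for $t\ge r_1$. For $r\ge r_1+D$, the point
$z=\gamma_{\theta_0}(r-D)$ lies in the closed ball of radius $r$ about $p$.
Since $f$ has no local minimum, its minimum over this ball is attained on the
boundary. By Lemma~\ref{lem}(a),
\[
\inf_{\partial B(p,r)}f\le f(z)\le-r+D+K\ln r+K+r_1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $\gamma_\theta$ is minimal on $[0,r]$, then $I(t,\theta)\le Kt$ for
$r_1\le t\le r$. So Lemma~\ref{lem}(a) gives
\[
f(y)\le-d(x,y)+K\ln d(x,y)+K+r_1\qquad\text{whenever }d(x,y)\ge r_1 .
\]
This implies (\ref{concl2}), because $|d(x,y)-d(p,y)|\le D$.

We prove the two volume bounds together. Suppose that
$\phi(t,\theta)\ge\delta\ln t$ for $t\ge r_1$; by (\ref{phi}) this is always
true with $\delta=0$. Lemma~\ref{lem}(a), applied to $\theta_*$, shows that
$\delta\le n/2<n$. By Lemma~\ref{lem}(b), we have
$J(t,\theta)\le e^{2K}t^{n-1-\delta}$ for $t\ge r_1$ up to the cut point. Hence,
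for large $r$,
\[
\Vol B(p,r)\le\Vol B(x,r+D)\le\Vol B(x,r_1)
+\frac{e^{2K}\Vol(S^{n-1})}{n-\delta}\,(r+D)^{n-\delta}\le Cr^{n-\delta}.
\qedhere
\]
\end{proof}

This completes the proof of both theorems. We close with a refinement that was
not needed above.

\begin{proposition}\label{sharp}
On every complete gradient steady Ricci soliton normalized by (\ref{normal}),
\[
\inf_{\partial B(x,r)}f-f(x)\le-r+\frac{n-1}4\ln r+n+1
\qquad\text{for all }x\in M,\ r\ge1 .
\]
\end{proposition}

\begin{proof}
We work along the ray $\gamma_{\theta_*}$. Let $L>r$. Put $h(t)=\min(t,\sqrt t)$
on $[0,r]$, and let $h$ decrease linearly to $0$ on $[r,L]$. The second
variation of length with fixed endpoints, together with (\ref{phi}), gives
\[
\int_0^L(h^2)'\phi'\,dt
=\int_0^Lh^2\Ric(\gamma_{\theta_*}',\gamma_{\theta_*}')\,dt
\le(n-1)\int_0^Lh'^2\,dt=(n-1)\Big(1+\frac{\ln r}4+\frac r{L-r}\Big).
\]
Since $\phi'\ge0$, the left side is at least
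$\phi(r)-\phi(1)-\frac{2r}{L-r}\phi(L)$. Here $\phi(1)\le2$, and
$\phi(L)=O(\ln L)$ by Proposition~\ref{key} and Lemma~\ref{lem}(a). Letting
$L\to\infty$ gives $\phi(r)\le\frac{n-1}4\ln r+n+1$.
\end{proof}

\begin{remark}
The coefficient $\frac{n-1}4$ is attained on the Bryant soliton, with $x$ at the
tip. There $\phi'=1-\sqrt{1-R}$, and $R\sim\frac{n-1}{2r}$ (see
\cite[\S2]{Brendle} for $n\ge4$). Hence $\phi\sim\frac{n-1}4\ln r$ in every
direction.
\end{remark}

\end{document}
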